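\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Card}{Card}

\title[Linearized wave turbulence]{A short proof of the linearized kinetic limit\\
for three-wave systems with phase noise}
\author{Claude}
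\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a weakly nonlinear three-wave system with a fine grid of frequencies, a small
noise in the angles, and initial law close to a Gaussian equilibrium. A theorem of Faou
states that local averages of the fluctuations of the actions follow the linearized wave
kinetic equation. We give a short, self-contained proof, based on one explicit corrector
and on the dissipation of the $L^2$ norm of the density. It yields a stronger statement:
the fluctuations converge in mean square over the frequencies, without local averaging and
with a smaller error. We also correct a factor $2$ and an interchange of signs in the
original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the three-wave system
\begin{equation}\label{sys}
\dd U_m=i\omega_mU_m\,\dd t+i\sqrt{2\delta}\,U_m\circ\dd W_m
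+i\frac{\varepsilon}{N}\,m_x\sum_{j+p=m}\chi_{mjp}U_jU_p\,\dd t,
\qquad \omega_m=m_x^3+\eta\frac{m_y^2}{m_x},
\end{equation}
where $m=(m_x,m_y)$ runs over a bounded part $\D_N$ of the lattice $\Z^2/N$ and $\chi$ is a
smooth cut-off. It is a truncated Kadomtsev--Petviashvili (KP) equation on a large torus,
with Brownian phases. Three small parameters are involved: the mesh $1/N$, the size
$\varepsilon$ of the nonlinearity, and the strength $\delta$ of the noise.

The standard Gaussian measure is invariant under \eqref{sys}. In \cite{Faou}, Faou considers
initial laws whose spectrum differs from this equilibrium by $\mathcal O(N^{-\alpha})$,
$1\le\alpha\le2$. His main theorem compares the rescaled perturbation $F^N$ of the spectrum,
on times of order $\varepsilon^{-2}$, with the solution $f_{3\delta}$ of a linearized kinetic
equation whose resonances have width $3\delta$. After averaging over frequency cells of side
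$h\le\delta^2$, the error is bounded by
\begin{equation}\label{old}
C\Big(\frac{\varepsilon}{h\delta^2}+\frac1{h\delta N}+\frac{\delta}{N^{2-\alpha}}\Big).
\end{equation}
Moreover $f_{3\delta}$ is within $C\sqrt\delta$ of the solution $f$ of the resonant equation.

We give a short proof of this theorem. It goes through the stronger estimate
\begin{equation}\label{new}
\Big(\frac1{N^2}\sum_{k\in\D_N}\big|F_k^N(t)-f_{3\delta}(2\pi\varepsilon^2t,k)\big|^2\Big)^{1/2}
\le\frac{C}{\delta}\Big(\varepsilon+\frac1N\Big),
\end{equation}
valid for all $\alpha\ge1$, from which \eqref{old} follows by the Cauchy--Schwarz inequality.
The formulas of \cite{Faou} contain slips that affect the statement, notably a factor $2$ in
the kinetic time. It is the corrected statement that we prove; see Remark~\ref{slips}.
The simplification comes from three observations.

\begin{itemize}
\item \emph{One corrector is enough.} The proof in \cite{Faou} integrates the hierarchy of
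moments by parts twice, and estimates several families of quartic and quintic sums. The second
integration serves to remove the quartic terms that depend on the angles. But the noise
dissipates precisely the part of the density that depends on the angles, so the energy
inequality already controls these terms (Proposition~\ref{energy}). The hierarchy is then
replaced by a single polynomial identity (Proposition~\ref{corrector}).

\item \emph{No coarse grid is needed.} We test against an arbitrary linear combination of the
actions. The remainder is bounded by the Euclidean norm of the coefficients, and duality
closes the estimate in $\ell^2$. All observables are centered at equilibrium, which removes
the last term of \eqref{old}.

\item \emph{The resonance function factorizes.} In suitable coordinates it is a multiple of
$1-s^2$. The limits $\delta\to0$ and $N\to\infty$ of the collision operator then rest on one
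explicit integral, and no derivative of $f_{3\delta}$ has to be estimated.
\end{itemize}

The tools themselves are not new. From \cite{Faou} we take the model, the monotonicity of the
$L^2$ norm of the density, its use against orthogonal monomials, and the description of the
resonant set by parabolas. The dissipation term also appears there, but only its sign is used,
and our corrector is the first integration by parts of that paper in another form. An $L^2$
bound relative to equilibrium was used earlier for hard spheres in \cite{BGS}. Correctors
belong to the perturbed test function method \cite{Kurtz,PSV}. Controlling time integrals by
the Dirichlet form is classical for interacting particle systems \cite{KV,GPV}; see \cite{LO}
for a weak coupling limit of oscillators with conservative noise. The factorization of the
resonance function is a standard identity for the KP equations, see for instance
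\cite{Bourgain}.

Among other derivations of wave kinetic equations, let us mention \cite{LS} for equilibrium time
correlations of the lattice Schr\"odinger equation, \cite{DH} for the cubic Schr\"odinger
equation out of equilibrium, and \cite{ST} for a three-wave lattice system with phase noise.
These works treat different models by diagrammatic expansions, and we do not use them. The
complementary result of \cite{Faou} on the case $\delta=0$ is not discussed here.

\section{The stochastic model}

\subsection{Frequencies and noise}
Fix $\eta>0$ and a bounded open set $\D^+$ whose closure lies in $\{k_x>0\}\subset\R^2$. Set
\[
\D=\D^+\cup(-\D^+),\qquad \D_N=\D\cap(\Z^2/N),\qquad \D_N^+=\D^+\cap(\Z^2/N),
\]
so that $\Card\D_N\le CN^2$ and $0\notin\D$. Let $\psi\ge0$ be smooth, even and compactly
supported in $\D$, and let $\chi_{mjp}=\psi(m)\psi(j)\psi(p)$. In \eqref{sys} all indices belong
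to $\D_N$, and $U_{-m}=\overline{U_m}$, $W_{-m}=-W_m$. The $W_m$, $m\in\D_N^+$, are independent
standard Brownian motions, independent of $U(0)$, and $\circ$ is the Stratonovich product.
The results are stated, as in \cite{Faou}, for the Hamiltonian variables
$V_k=U_k/\sqrt{|k_x|}$.

\subsection{The generator}
On the phase space $\C^{\D_N^+}$ we use coordinates $z_k=|z_k|e^{i\theta_k}$, and we put
$z_{-k}=\overline{z_k}$. A \emph{polynomial} is a polynomial in the $z_k$, $k\in\D_N$. The
generator of \eqref{sys} is $\cG=A+\varepsilon B$, where
\[
A=\sum_{k\in\D_N^+}\big(\omega_k\partial_{\theta_k}+\delta\,\partial_{\theta_k}^2\big)
\]
and $B$ is the real vector field defined by
\[
Bz_m=\frac{im_x}{N}\sum_{j+p=m}\chi_{mjp}z_jz_p .
\]
Let $\cT$ be the set of \emph{triads} $\tau=(k,\ell,m)\in\D_N^3$ with $k+\ell+m=0$. For a triad
$\tau$ and a real even function $\phi$ on $\D_N$, write
\[
z_\tau=z_kz_\ell z_m,\quad \chi_\tau=\chi_{k\ell m},\quad
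\Omega_\tau=\omega_k+\omega_\ell+\omega_m,\quad
\phi_\tau=k_x\phi_k+\ell_x\phi_\ell+m_x\phi_m .
\]
Our basic observable is
\[
X_\phi=\sum_{k\in\D_N}\phi_ky_k,\qquad y_k=|z_k|^2-1 .
\]
Since $BX_\phi=2\sum_k\phi_kz_kBz_{-k}$, symmetrizing over the three indices gives
\begin{equation}\label{BX}
AX_\phi=0,\qquad BX_\phi=-\frac{2i}{3N}\sum_{\tau\in\cT}\chi_\tau\phi_\tau z_\tau .
\end{equation}
For $\phi\equiv1$ we have $\phi_\tau=0$. Thus $M=\sum_k|z_k|^2$ is annihilated by $B$ and by
each $\partial_{\theta_k}$. It is conserved along every trajectory, and solutions are global.

\section{Invariant measure and initial data}

Let $\mu$ be the probability measure with density
$\prod_{k\in\D_N^+}\pi^{-1}e^{-|z_k|^2}$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$.
Under $\mu$, the mean of $|V_k|^2$ is the Rayleigh--Jeans spectrum $\gamma_k=1/|k_x|$. We denote
by $\Pi$ the average over all the angles $\theta_k$; it is an orthogonal projection in
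$L^2(\mu)$. The following is Hypothesis~1 of \cite{Faou}, written in the variables $U_k$.
Examples are given in \cite[Section~5]{Faou}.

\begin{hypothesis}\label{hyp}
The law of $U(0)$ has a density $\rho$ with respect to $\mu$, and for some $\alpha\ge1$, some
constant $C_0$ and some function $g_0$ on $\D$,
\[
\|\rho-1\|^2\le\frac{C_0}{N^{2\alpha-2}},\qquad
\E|V_k(0)|^2=\gamma_k+\frac{g_0(k)}{N^\alpha}\quad(k\in\D_N).
\]
\end{hypothesis}

For a polynomial $G$, we measure the deviation from equilibrium by
\[
\langle G\rangle_t=N^\alpha\Big(\E\,G(U(t))-\int G\,\dd\mu\Big).
\]

\begin{proposition}\label{energy}
Under Hypothesis~\ref{hyp}, for every polynomial $G$ and every $t\ge0$,
\begin{align}
|\langle G\rangle_t|&\le\sqrt{C_0}\,N\|G\|,\label{E1}\\
\int_0^t|\langle G\rangle_s|\,\dd s&\le\sqrt{C_0}\,N\Big(\frac t{2\delta}\Big)^{1/2}\|G\|
\qquad\text{if }\ \Pi G=0.\label{E2}
\end{align}
\end{proposition}

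\begin{proof}
The field $B$ is divergence free, because $0\notin\D$ and so $Bz_m$ does not involve $z_m$.
The fields $\partial_{\theta_k}$ are divergence free too, and all these fields annihilate $M$.
They are therefore skew-symmetric on $C_c^\infty\subset L^2(\mu)$. Hence the formal adjoint
$\cG^*$ is the generator of \eqref{sys} with $(\omega,\varepsilon)$ replaced by
$(-\omega,-\varepsilon)$.

Let $S_t$ and $S_t^*$ be the Markov semigroups of these two systems. We use the standard fact
that, for a stochastic equation with $C_c^\infty$ coefficients, the semigroup applied to a
$C_c^\infty$ function is a smooth solution of the Kolmogorov equation \cite{Kunita}. As $M$ is
conserved, this applies here after truncation outside a ball, and both semigroups preserve
compact supports.

For real $u\in C_c^\infty$ put $u_t=S_t^*u$. The function
$s\mapsto\int(S_{t-s}G)u_s\,\dd\mu$ has zero derivative. Also, by Parseval's identity in the
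angles,
\[
\frac{\dd}{\dd t}\|u_t\|^2=-2\delta\sum_{k\in\D_N^+}\|\partial_{\theta_k}u_t\|^2
\le-2\delta\|u_t-\Pi u_t\|^2 .
\]
We obtain
\[
\int(S_tG)\,u\,\dd\mu=\int G\,u_t\,\dd\mu,\qquad
\|u_t\|^2+2\delta\int_0^t\|u_s-\Pi u_s\|^2\,\dd s\le\|u\|^2 .
\]
The map $u\mapsto u_t$ thus extends to a contraction of $L^2(\mu)$. Both relations persist,
since $S_tG$ has polynomial growth. Functions of $M$ are fixed by this map, so the choice $u=1$
shows that $\int S_tG\,\dd\mu=\int G\,\dd\mu$.

Now take $u=N^\alpha(\rho-1)$. Then $\|u\|\le\sqrt{C_0}\,N$ and
$\langle G\rangle_t=\int Gu_t\,\dd\mu$. If $\Pi G=0$, we may replace $u_t$ by $u_t-\Pi u_t$ in
this integral. Both bounds follow from the Cauchy--Schwarz inequality.
\end{proof}

\section{Linearized kinetic equation and main result}

Let $\Omega(m,p)=\omega_m-\omega_{m-p}-\omega_p$. For fixed $m$, let $\dd\Sigma$ be the
microcanonical measure on $\{p:\Omega(m,p)=0\}$, that is, arc length divided by
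$|\nabla_p\Omega|$. With $j=m-p$, $s_k=\sign k_x$ and $\Psi_{mjp}^2=|m_xj_xp_x|\chi_{mjp}^2$,
the wave kinetic equation is (see \cite{Naz})
\begin{equation}\label{WKE}
\partial_tr(m)=2\int\Psi_{mjp}^2\,r(m)r(j)r(p)
\Big(\frac1{r(m)}-\frac{s_ms_j}{r(j)}-\frac{s_ms_p}{r(p)}\Big)\dd\Sigma .
\end{equation}
The bracket vanishes at $r=\gamma$, and $\Psi_{mjp}^2\gamma_m\gamma_j\gamma_p=\chi_{mjp}^2$. The
linearization at $\gamma$ is therefore
\begin{equation}\label{lin}
\partial_tf(m)=-2s_m\int\chi_{mjp}^2
\big(m_x|m_x|f(m)-j_x|j_x|f(j)-p_x|p_x|f(p)\big)\,\dd\Sigma .
\end{equation}
The \emph{quasi-resonant} equation of width $\lambda>0$ is \eqref{lin} with $\dd\Sigma$
replaced by
\[
P_\lambda(\Omega(m,p))\,\dd p,\qquad P_\lambda(x)=\frac1\pi\frac{\lambda}{x^2+\lambda^2}.
\]
We write $f$ and $f_\lambda$ for the solutions of these two equations with initial value $g_0$.
They are constructed in Section~\ref{secres}.

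The fluctuations of the spectrum are
\[
F_k^N(t)=N^\alpha\big(\E|V_k(t)|^2-\gamma_k\big),\qquad k\in\D_N .
\]
For $h\ge1/N$ and $K\in h\Z^2$, consider the cell $\mathcal C_K=\D_N\cap(K+[0,h)^2)$ and the
averages
\[
F_K^{N,h}(t)=\frac1{h^2N^2}\sum_{k\in\mathcal C_K}F_k^N(t),\qquad
f_{\lambda}^{N,h}(t,K)=\frac1{h^2N^2}\sum_{k\in\mathcal C_K}f_{\lambda}(t,k).
\]

\begin{theorem}\label{main}
Let $T>0$ and let $g_0$ be a Lipschitz function on $\D$. There are constants $C$ and $N_0$,
depending only on $\eta,\D,\psi,g_0,C_0$ and $T$, with the following properties. For
$0<\delta\le1/6$,
\begin{equation}\label{T1}
\sup_{t\in[0,T]}\ \sup_{m\in\D}|f(t,m)-f_{3\delta}(t,m)|\le C\delta|\log\delta|\le C\sqrt\delta .
\end{equation}
If in addition $N\ge N_0$, $\varepsilon>0$ and Hypothesis~\ref{hyp} holds, then for
$0\le t\le T/(2\pi\varepsilon^2)$,
\begin{equation}\label{T2}
\Big(\frac1{N^2}\sum_{k\in\D_N}\big|F_k^N(t)-f_{3\delta}(2\pi\varepsilon^2t,k)\big|^2\Big)^{1/2}
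\le C\Big(\frac\varepsilon\delta+\frac1{\delta N}\Big),
\end{equation}
and for every $h\ge1/N$,
\begin{equation}\label{T3}
\sup_K\big|F_K^{N,h}(t)-f_{3\delta}^{N,h}(2\pi\varepsilon^2t,K)\big|
\le C\Big(\frac\varepsilon{h\delta}+\frac1{h\delta N}\Big).
\end{equation}
\end{theorem}

Estimates \eqref{T1} and \eqref{T3} contain Theorem~1 of \cite{Faou}: the bound \eqref{T3} is
smaller than \eqref{old}, $T$ is arbitrary, and the restrictions $h\le\delta^2$ and
$\alpha\le2$ are not needed. Every $g_0\in C^1(\D)$ is allowed, because only its values on the
compact set $\supp\psi$ matter. Indeed, a frequency $k\notin\supp\psi$ does not interact, and
there $F_k^N=f=f_\lambda=g_0$ at all times. Adding \eqref{T1} and \eqref{T2} gives the kinetic
limit.

\begin{corollary}
Under the same assumptions, $F^N(t/(2\pi\varepsilon^2))-f(t,\cdot)$ tends to $0$ in the mean
square norm of \eqref{T2}, uniformly for $t\in[0,T]$, whenever $\delta\to0$,
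$\varepsilon/\delta\to0$ and $N\delta\to\infty$.
\end{corollary}

\begin{remark}\label{slips}
Our formulas differ from those of the arXiv version of \cite{Faou} in the following places.

(a) The kinetic time is $2\pi\varepsilon^2t$, and not $\pi\varepsilon^2t$. The factor $2$ in
$\partial_t|V_m|^2=2\,\mathrm{Re}(\overline{V_m}\,\dot V_m)$ is dropped in
\cite[Section~7]{Faou}. Since Theorem~\ref{main} identifies the limit, this correction is
forced.

(b) The factors $s_ms_j$ and $s_ms_p$ are interchanged in \cite[(4.1)]{Faou} and in its
linearization. With that order, $\gamma$ does not cancel the integrand. Equation \eqref{WKE}
agrees with the kinetic equation on $\D^+$ written in the same section of \cite{Faou}.

(c) We use the measure $\dd\Sigma$ given by the co-area formula, as the proofs in \cite{Faou}
do; the explicit formula in its Definition~1 has $|\dd p_y|$ in place of arc length. We also
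take $-\D^+$ as the negative half of $\D$, as $U_{-m}=\overline{U_m}$ requires. This does not
change the system on $\D_N^+$.
\end{remark}

From now on $\lambda=3\delta\le1/2$, and $C$ denotes constants with the dependence stated in
the theorem. We shall use Gr\"onwall's lemma in this form: if $L$ is a bounded operator on a
Banach space, then
\begin{equation}\label{gron}
e(t)=R(t)+\int_0^tLe(s)\,\dd s\quad\Longrightarrow\quad
\sup_{[0,T]}\|e\|\le \exp(T\|L\|)\sup_{[0,T]}\|R\| .
\end{equation}

\section{Concentration on the resonant curves}\label{secres}

Choose $0<a<b$ such that $E=\{k:|k_x|>a,\ |k|<b\}$ contains $\overline\D$, and let
\[
\Lambda=\{(m,p):\ m,\ p,\ m-p\in E\}.
\]
The gradient of $\Omega$ is bounded on the open set $\Lambda$, and $\chi=\chi_{m,m-p,p}$ has
compact support in $\Lambda$. Let $\Lip$ be the space of bounded Lipschitz functions. For
$G\in\Lip(\R^4)$ with compact support in $\Lambda$, set
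\[
I_\lambda G(m)=\int P_\lambda(\Omega(m,p))\,G(m,p)\,\dd p,\qquad
I_0G(m)=\int G(m,p)\,\dd\Sigma .
\]

\begin{lemma}\label{res}
We have
\begin{gather}
\sup_m\int\mathbf 1_\Lambda(m,p)\,P_\lambda(\Omega(m,p))\,\dd p\le C,\label{mass}\\
\|I_0G\|_{\Lip}\le C\|G\|_{\Lip},\qquad
\|I_\lambda G-I_0G\|_\infty\le C\lambda|\log\lambda|\,\|G\|_{\Lip}.\label{conc}
\end{gather}
\end{lemma}

\begin{proof}
Fix $m\in E$ and put $\beta=\sqrt{3/\eta}$. If $(m,p)\in\Lambda$, then $p_x$ belongs to
$J=\{\sigma:a<|\sigma|<b,\ a<|m_x-\sigma|<b\}$. On $J\times\R$ we use the coordinates
\[
p(\sigma,s)=\Big(\sigma,\ \sigma\frac{m_y}{m_x}+\beta s\,\sigma(m_x-\sigma)\Big).
\]
With $j=m-p$, we have $p_y/p_x=m_y/m_x+\beta sj_x$ and $j_y/j_x=m_y/m_x-\beta sp_x$. Hence
\[
\frac{p_y^2}{p_x}+\frac{j_y^2}{j_x}=\frac{m_y^2}{m_x}+\beta^2s^2m_xp_xj_x .
\]
Together with $m_x^3-p_x^3-j_x^3=3m_xp_xj_x$, this gives
\[
\Omega=c\,(1-s^2),\qquad \dd p=\frac{\beta|c|}{3|m_x|}\,\dd\sigma\,\dd s,
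\qquad\text{where } c=3m_x\sigma(m_x-\sigma).
\]
Note that $3a^3\le|c|\le3b^3$. Put $\nu=\lambda/|c|$, so that $|c|P_\lambda(cx)=P_\nu(x)$. On the
resonant curves $s=\pm1$ we have $\dd\Sigma=\dd\sigma/|\partial_{p_y}\Omega|$ and
$|\partial_{p_y}\Omega|=6|m_x|/\beta$. Therefore
\begin{align*}
I_\lambda G(m)&=\frac{\beta}{3|m_x|}\int_J\int_\R P_\nu(1-s^2)\,G(m,p(\sigma,s))\,\dd s\,\dd\sigma,\\
I_0G(m)&=\frac{\beta}{6|m_x|}\sum_\pm\int_{-b}^bG(m,p(\sigma,\pm1))\,\dd\sigma .
\end{align*}
In the last integral only $\sigma\in J$ contributes. This formula gives the first bound in
\eqref{conc}, because $p(\sigma,\pm1)$ has bounded derivatives in $m\in E$, and $I_0G$ has
compact support in $E$.

By the residue theorem,
\begin{equation}\label{residue}
\int_\R P_\nu(1-s^2)\,\dd s=\frac1\pi\,\mathrm{Im}\int_\R\frac{\dd s}{s^2-1-i\nu}
=\mathrm{Re}\,(1+i\nu)^{-1/2}\in[1-\nu,1].
\end{equation}
Using the formula for $I_\lambda$ with $\mathbf 1_\Lambda$ in place of $G$, we get \eqref{mass}.

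Finally, $P_\nu(1-s^2)\le P_\nu(1-|s|)$. So replacing $p(\sigma,s)$ by $p(\sigma,\sign s)$ in
$I_\lambda G$ produces an error of at most
\[
C\|G\|_{\Lip}\sup_{\sigma\in J}\int_\R P_\nu(x)\min(1,|x|)\,\dd x
\le C\lambda|\log\lambda|\,\|G\|_{\Lip}.
\]
Each half-line carries half of the integral \eqref{residue}. After the replacement we are thus
left with $I_0G+\mathcal O(\lambda\|G\|_\infty)$.
\end{proof}

Take $n(k)=|k_x|f(k)$ as unknown, and use the symmetry $p\leftrightarrow m-p$. The resonant and
quasi-resonant equations become $\partial_tn=\cL_0n$ and $\partial_tn=\cL_\lambda n$, where
\[
\cL_0n=I_0G_n,\qquad \cL_\lambda n=I_\lambda G_n,\qquad
G_n(m,p)=2\chi^2m_x\big(2p_xn(p)-m_xn(m)\big).
\]
By Lemma~\ref{res}, $\cL_0$ is bounded on $\Lip(\R^2)$. The operator $\cL_\lambda$ is bounded,
uniformly in $\lambda$, on the bounded Borel functions with the supremum norm. Extend
$|k_x|g_0(k)$ to a function $n^{\rm in}\in\Lip(\R^2)$. The two solutions are
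\[
n_0(t)=e^{t\cL_0}n^{\rm in}=|k_x|f(t),\qquad
n_\lambda(t)=e^{t\cL_\lambda}n^{\rm in}=|k_x|f_\lambda(t).
\]
Their difference $e=n_0-n_\lambda$ satisfies
$\partial_te=\cL_\lambda e+(\cL_0-\cL_\lambda)n_0$ and $e(0)=0$. So \eqref{conc} and
\eqref{gron} prove \eqref{T1}.

We turn to the lattice. Put $\kappa(m,p)=2\chi^2P_\lambda(\Omega(m,p))$ and
\begin{equation}\label{LN}
\cL^Nn(m)=\frac{m_x}{N^2}\sum_{p\in\D_N}\kappa(m,p)\big(2p_xn(p)-m_xn(m)\big),\qquad m\in\D_N .
\end{equation}
Since $\omega$ is odd and $\psi$ is even,
\[
\kappa(m,p)=\kappa(p,m)=\kappa(m,m-p)=\kappa(-m,-p).
\]
Thus $\cL^N$ is a real symmetric matrix, and it preserves even functions.

\begin{lemma}\label{disc}
For $N\ge N_0$ and $N\delta\ge1$,
\begin{gather}
\max_{m\in\D_N}\frac1{N^2}\sum_{p\in\D_N}\kappa(m,p)\le C,\qquad
\|\cL^N\|_{\ell^2\to\ell^2}\le C,\label{row}\\
\sup_{t\in[0,T]}\ \max_{m\in\D_N}\big|(e^{t\cL^N}n^{\rm in})(m)-n_\lambda(t,m)\big|
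\le\frac C{\delta N}.\label{Riemann}
\end{gather}
\end{lemma}

\begin{proof}
Let $[p]\in\Z^2/N$ be defined by $p\in[p]+[0,1/N)^2$, and let $q$ be one of the functions
$\kappa$, $m_xp_x\kappa$, $m_x^2\kappa$. Suppose that $q$ is nonzero at $(m,p)$ or at
$([m],[p])$. For $N\ge N_0$ the segment joining these points lies in $\Lambda$, and along it
$\Omega$ varies by at most $C/N\le C\lambda$. Now $|P_\lambda'|\le P_\lambda/\lambda$. So on the
whole segment $P_\lambda(\Omega)\le CP_\lambda(\Omega(m,p))$ and
$|\nabla q|\le C\lambda^{-1}P_\lambda(\Omega(m,p))$. By \eqref{mass},
\begin{equation}\label{kern}
\sup_{m\in\R^2}\int\big|q([m],[p])-q(m,p)\big|\,\dd p\le\frac C{\delta N}.
\end{equation}
For $q=\kappa$, this and \eqref{mass} give the first bound in \eqref{row}. Hence $\cL^N$ is
bounded on $\ell^\infty$. Its eigenvalues are then bounded by $C$, and by symmetry so is its
norm on $\ell^2$.

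Let $\widetilde\cL$ be obtained from $\cL_\lambda$ by evaluating the kernels $m_xp_x\kappa$ and
$m_x^2\kappa$ at $([m],[p])$. On step functions $n([\cdot])$ it acts as $\cL^N$. By
\eqref{kern}, $\widetilde\cL-\cL_\lambda$ has norm at most $C/(\delta N)$ for the supremum norm.
Also $\|n^{\rm in}([\cdot])-n^{\rm in}\|_\infty\le C/N$. Applying \eqref{gron} to
$e^{t\widetilde\cL}n^{\rm in}([\cdot])-n_\lambda(t)$ gives \eqref{Riemann}.
\end{proof}

\section{The corrector}

We write $|\phi|$ and $\phi\cdot\phi'$ for the Euclidean norm and scalar product on
$\R^{\D_N}$. Two elementary facts will be used. First, suppose that the $w_i$ are bounded in
$L^2(\mu)$, and that each is orthogonal to all but a bounded number of the others. Expanding the
square and using $2|a_ia_j|\le|a_i|^2+|a_j|^2$ gives
\begin{equation}\label{orth}
\Big\|\sum_ia_iw_i\Big\|^2\le C\sum_i|a_i|^2 .
\end{equation}
Second, call a monomial $z_{k_1}\cdots z_{k_d}$, $d\ge1$, \emph{reduced} if no two of its indices
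are opposite. It depends on the angles through a factor $e^{i\xi\cdot\theta}$, where $\xi\ne0$
determines the indices up to their order. Hence $\Pi$ annihilates reduced monomials, and
\eqref{orth} applies to those of degree $3$ or $4$, indexed by ordered tuples. Every $z_\tau$ is
reduced, because $0\notin\D$.

\begin{proposition}\label{corrector}
Let $N\ge N_0$ and $N\delta\ge1$. For every real even $\phi$ there are polynomials
$Y,Z_3,Z_4,Q$ such that
\begin{equation}\label{id}
\cG(X_\phi+\varepsilon Y)=2\pi\varepsilon^2X_{\cL^N\phi}
+\varepsilon Z_3+\varepsilon^2Z_4+\varepsilon^2Q .
\end{equation}
They satisfy $\Pi Y=\Pi Z_3=\Pi Z_4=0$, $\int Q\,\dd\mu=0$, and
\[
\|Y\|+\|Z_4\|\le\frac{C|\phi|}{\sqrt\delta},\qquad
\|Z_3\|\le\frac{C|\phi|}N,\qquad \|Q\|\le\frac{C|\phi|}{N\sqrt\delta}.
\]
\end{proposition}

\begin{proof}
Set
\[
Y=\sum_{\tau\in\cT}c_\tau z_\tau,\qquad
c_\tau=-\frac{2i}{3N}\,\frac{\chi_\tau\phi_\tau}{\lambda-i\Omega_\tau}.
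\]
The coefficient $c_\tau$ is symmetric in $\tau=(k,\ell,m)$. We have
$\Omega_\tau=\Omega(k,-\ell)$, and $\phi_\tau^2\le C(\phi_k^2+\phi_\ell^2+\phi_m^2)$. By
\eqref{orth} and \eqref{row},
\begin{equation}\label{c2}
\|Y\|^2\le C\sum_\tau|c_\tau|^2
\le\frac C\lambda\sum_k\phi_k^2\,\frac1{N^2}\sum_p\kappa(k,p)\le\frac{C|\phi|^2}\delta .
\end{equation}
Since $AX_\phi=0$, the left side of \eqref{id} equals
$\varepsilon(BX_\phi+AY)+\varepsilon^2BY$.

\emph{Terms of order $\varepsilon$.} If the entries of $\tau$ are distinct, then
$Az_\tau=(i\Omega_\tau-3\delta)z_\tau$. Let $\cT'$ be the set of the other triads. In them exactly
two entries coincide, and $3\delta$ is replaced by $5\delta$. By \eqref{BX} and the choice of
$c_\tau$,
\[
Z_3:=BX_\phi+AY=-2\delta\sum_{\tau\in\cT'}c_\tau z_\tau .
\]
Here $\delta|c_\tau|\le C|\phi_\tau|/N$, and each frequency occurs in a bounded number of triads
of $\cT'$. So $\|Z_3\|\le C|\phi|/N$ by \eqref{orth}.

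\emph{Terms of order $\varepsilon^2$.} By the Leibniz rule and the symmetry of $c_\tau$,
\begin{equation}\label{BY}
BY=\frac{3i}N\sum_{\tau=(k,\ell,m)}c_\tau k_x\sum_{j+p=k}\chi_{kjp}\,z_jz_pz_\ell z_m .
\end{equation}
Let $Z_4$ be the part of this sum made of reduced monomials. The tuple $(j,p,\ell,m)$ determines
$\tau$, and each $\tau$ gives at most $CN^2$ terms. So \eqref{orth} and \eqref{c2} give
$\|Z_4\|^2\le C\sum_\tau|c_\tau|^2\le C|\phi|^2/\delta$.

Since $j+p=k=-\ell-m$ is nonzero, a monomial in \eqref{BY} fails to be reduced exactly when
$(j,p)$ is $(-\ell,-m)$ or $(-m,-\ell)$. For these terms $\chi_{kjp}=\chi_\tau$. Their monomials
add up to $2|z_\ell|^2|z_m|^2$ if $\ell\ne m$, and to $|z_\ell|^4$ if $\ell=m$. In both cases this
sum equals
\[
2(1+y_\ell+y_m)+w_{\ell m},\qquad\text{where}\quad
w_{\ell m}=\begin{cases}2y_\ell y_m&\text{if }\ell\ne m,\\
|z_\ell|^4-4|z_\ell|^2+2&\text{if }\ell=m.\end{cases}
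\]
We have $\int|z_\ell|^2\dd\mu=1$, $\int|z_\ell|^4\dd\mu=2$ and $\ell\ne-m$. So $w_{\ell m}$ has zero
mean with respect to each mode on which it depends. Two such functions are therefore orthogonal
unless they involve the same modes. By \eqref{orth} and \eqref{c2}, the centered polynomial
\[
Q:=\frac{3i}N\sum_\tau c_\tau k_x\chi_\tau w_{\ell m}
\]
satisfies $\|Q\|^2\le C|\phi|^2/(N^2\delta)$.

\emph{The collision term.} What remains is
\[
BY-Z_4-Q=\frac4{N^2}\sum_\tau\frac{\chi_\tau^2\phi_\tau}{\lambda-i\Omega_\tau}\,
k_x\big((1+y_k+y_\ell+y_m)-y_k\big).
\]
The term with $1+y_k+y_\ell+y_m$ contributes zero: apart from $k_x$ it is symmetric in
$(k,\ell,m)$, and $k_x+\ell_x+m_x=0$. In the other term, the substitution $\tau\to-\tau$ changes
the sign of $\Omega_\tau$ and preserves $\chi_\tau^2\phi_\tau k_xy_k$. We may thus replace
$(\lambda-i\Omega_\tau)^{-1}$ by its real part $\pi P_\lambda(\Omega_\tau)$. With $p=-\ell$ we get
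\[
BY-Z_4-Q=-2\pi\sum_ky_k\,\frac{k_x}{N^2}\sum_p\kappa(k,p)
\big(k_x\phi_k-p_x\phi_p-(k-p)_x\phi_{k-p}\big).
\]
As $\kappa(k,p)=\kappa(k,k-p)$, this is $2\pi X_{\cL^N\phi}$ by \eqref{LN}.
\end{proof}

\section{Convergence of the fluctuations}

We now prove \eqref{T2} and \eqref{T3}. Let
\[
n^N_k(t)=\langle|z_k|^2\rangle_t=|k_x|F_k^N(t).
\]
This is a real even function on $\D_N$, with $n^N(0)=n^{\rm in}$ and
$\langle X_\phi\rangle_t=\phi\cdot n^N(t)$. Since $\|X_\phi\|^2=2|\phi|^2$, the bound \eqref{E1}
with $\phi=n^N(t)$ gives $|n^N(t)|\le CN$. As $f_\lambda$ is bounded, the left side of \eqref{T2}
is at most $C$. This proves \eqref{T2} if $N\delta<1$, and we now assume $N\delta\ge1$.

Define the real even function
\[
R(t)=n^N(t)-n^N(0)-2\pi\varepsilon^2\int_0^t\cL^Nn^N(s)\,\dd s .
\]
Apply It\^o's formula to $X_\phi+\varepsilon Y$ and take expectations. This is legitimate because
$M$ is conserved, and has finite moments since $\rho\in L^2(\mu)$. All the polynomials in
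\eqref{id} have zero mean under $\mu$, and $\cL^N$ is symmetric. Hence
\[
\phi\cdot R(t)=\varepsilon\big(\langle Y\rangle_0-\langle Y\rangle_t\big)
+\int_0^t\big\langle\varepsilon Z_3+\varepsilon^2Z_4+\varepsilon^2Q\big\rangle_s\,\dd s .
\]
We use \eqref{E1} for $Y$ and $Q$, and \eqref{E2} for $Z_3$ and $Z_4$. For
$2\pi\varepsilon^2t\le T$, Proposition~\ref{corrector} gives
\[
\frac{|\phi\cdot R(t)|}{N}
\le C|\phi|\Big(\frac\varepsilon{\sqrt\delta}
+\sqrt{\frac t\delta}\,\Big(\frac\varepsilon N+\frac{\varepsilon^2}{\sqrt\delta}\Big)
+\frac{t\varepsilon^2}{N\sqrt\delta}\Big)
\le C|\phi|\Big(\frac\varepsilon\delta+\frac1{N\sqrt\delta}\Big).
\]
The choice $\phi=R(t)$ turns this into a bound for $|R(t)|/N$. Now apply \eqref{gron} in $\ell^2$,
in the time variable $2\pi\varepsilon^2t$, with $\|\cL^N\|\le C$ from \eqref{row}. We obtain
\[
\frac1N\big|n^N(t)-e^{2\pi\varepsilon^2t\cL^N}n^{\rm in}\big|
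\le C\Big(\frac\varepsilon\delta+\frac1{N\sqrt\delta}\Big).
\]
By \eqref{Riemann} and $\Card\D_N\le CN^2$, we may replace
$e^{2\pi\varepsilon^2t\cL^N}n^{\rm in}$ by $n_\lambda(2\pi\varepsilon^2t)$ at the cost of
$C/(\delta N)$. Dividing each component by $|k_x|\ge a$ yields \eqref{T2}.

Finally, a cell contains at most $(hN+1)^2\le4h^2N^2$ points. So for any $e\in\R^{\D_N}$,
\[
\frac1{h^2N^2}\sum_{k\in\mathcal C_K}|e_k|\le\frac2h\,\frac{|e|}N .
\]
Thus \eqref{T2} implies \eqref{T3}, and Theorem~\ref{main} is proved. \qed

\end{document}
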